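\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]

\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak\par}
\newcommand{\iN}{\mathbin{\lrcorner}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\pf}{\noindent{\em Proof} --- }
\newcommand{\step}[1]{\medskip\noindent{\em Step #1} --- }
\newcommand{\exa}[2]{\medskip\noindent{\bf Example #1} --- {\em #2} --- }

\title{The pataplectic hull of a multisymplectic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}
H\'elein and Kouneiher proved that on the Lepage--Dedecker manifold $\Lambda^nT^*\N$ every observable $(n-1)$-form is algebraic, and stated that these forms restrict exactly to the observable forms of the de Donder--Weyl manifold. We show that this is an instance of a general fact. Outside a closed nowhere dense set, any multisymplectic manifold has a unique germ of extension, its pataplectic hull, with the same two properties. No set has to be removed if the manifold is locally homogeneous, for instance if it has Darboux coordinates. The hull explains an intrinsic Poisson bracket between observable forms which are not algebraic. We also compute the copolar forms on a large class of submanifolds of $\Lambda^nT^*\N$. One of them, of dimension 12, shows that the exceptional set cannot be avoided in general.

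\section{Introduction}

Let $\M$ be a manifold with a closed non degenerate $(n+1)$-form $\Omega$. The Hamilton equations of a function $\mathcal H$ on $\M$ ask for $n$-dimensional submanifolds whose tangent $n$-vectors $X$ can be normalized so that
\begin{equation}\label{ham}
X\iN\Omega=(-1)^nd\mathcal H .
\end{equation}
For $n\geq2$ this relation does not in general determine $X$. F. H\'elein and J. Kouneiher \cite{HK} call an $(n-1)$-form $F$ {\em observable} (OF) if, at each point, $X\iN\Omega$ nevertheless determines $dF(X)$ for $X$ in an open dense set of decomposable $n$-vectors. This is so when $dF+\xi_F\iN\Omega=0$ for a vector field $\xi_F$, and $F$ is then {\em algebraic observable} (AOF). The manifold is {\em pataplectic} if all its OF's are AOF's.

Two results of \cite{HK} compare these notions. Theorem 5.1 there says that open subsets of $\Lambda^nT^*\N$ are pataplectic. Theorem 5.2, whose proof is left to the reader, says that the OF's of the de Donder--Weyl submanifold are the restrictions of the AOF's of $\Lambda^nT^*\N$. The second fact gives a Poisson bracket to forms which have no vector field. On a general manifold only the {\em external} bracket
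\begin{equation}\label{ext}
\{F,G\}=\xi_F\iN dG
\end{equation}
between an AOF $F$ and an OF $G$ is defined in \cite{HK}. For this reason Paragraph 4.1.4 of that paper raises the question of embedding a given $\M$ in a pataplectic manifold $\wh\M$ whose AOF's correspond, by restriction, to the OF's of $\M$. The authors refer for it to a separate paper, and we know of no published treatment. The accounts \cite{Helein}, \cite{Vey} discuss the same two examples.

The present paper answers this question. Our main result (Theorem \ref{main} and Corollary \ref{cases}) is that {\em such an embedding exists for each component of an open dense subset of any multisymplectic manifold}. No fibration, Lagrangian, normal form or analyticity is assumed. The new directions can be taken along pseudofibers, as they are in Dedecker's theory \cite{Dedecker}, \cite{HK2}, and the minimal embedding with this property is unique near $\M$. We call it the {\em pataplectic hull}. A connected locally homogeneous manifold has a hull globally. When $\Omega$ has constant linear type we give a necessary and sufficient condition for the existence of the hull. Wherever the hull exists, the OF's are stable under a bracket which extends (\ref{ext}) and can be computed pointwise on $\M$ (Corollary \ref{poisson}).

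One would like to have no exceptional set at all. This is impossible: Theorem \ref{counter} exhibits a subbundle of $\Lambda^2T^*\R^5$ on which {\em no} Lie bracket of OF's, modulo closed forms, extends (\ref{ext}). It rests on Theorem \ref{lepage}, which generalizes Theorem 5.1 of \cite{HK} to a pointwise criterion for submanifolds of $\Lambda^nT^*\N$. We will also see that a proper submanifold can be pataplectic, and that for scalar electrodynamics $\Lambda^nT^*\N$ does not account for all OF's, so that the hull is a different manifold.

The construction adds one variable at a time. An OF $F$ becomes algebraic on $\M\times\R$ with the form $\Omega-dt\wedge dF$. Section 2 shows that pointwise this step neither creates nor destroys copolar forms. To extend the other OF's to $\M\times\R$ one has to solve a Cauchy problem for a first order linear system, for which no hyperbolicity is given. In Section 3 we solve it for smooth data by turning OF's into functions on a coisotropic submanifold of $T^*\M$. Section 4 assembles the hull and Section 5 contains the examples.

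Some related works should be mentioned. M. de Le\'on and R. Izquierdo-L\'opez \cite{dLIL} study forms with a well defined evolution on fibered graded Dirac manifolds. L. Schiavone \cite{Schiavone} embeds a manifold with a degenerate closed form in a multisymplectic one; this is a different problem, for which uniqueness fails. Nonlinear functions of a differential operator which are null Lagrangians, as our symbols are, have been much studied in compensated compactness (see \cite{GR}). We borrow three classical ideas: the symmetry of the second variation, the description of null Lagrangians by minors \cite{BCO}, and the passage from unique local thickenings to a global one, as for complexifications \cite{WB}.

\subsection{Notations}

Throughout $n\geq2$. Manifolds are smooth, Hausdorff and second countable. Interior products are defined by $(Y\iN\mu)(Z)=\mu(Y\wedge Z)$. The restriction $\mu_{|\M}$ of a form to a submanifold or a subspace always means its pull-back. Bundle projections are denoted by $\pi$. We set $\omega=dx^1\wedge\cdots\wedge dx^n$, $\omega_\mu=\partial_\mu\iN\omega$ and $\omega_{\mu\nu}=\partial_\mu\wedge\partial_\nu\iN\omega$.

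\section{Basic facts about copolar forms}

In this section $V$ is a finite dimensional real vector space with an $(n+1)$-form $\Omega$, which may be degenerate unless otherwise stated.

\subsection{Generic $n$-vectors}

Let $D=D(V)$ be the manifold of non zero decomposable $n$-vectors. If $X\in D$ we denote by $E_X$ the corresponding $n$-plane, so that $T_XD=V\wedge\Lambda^{n-1}E_X$. Non empty Zariski open subsets of $D$ are dense, since $D$ is parametrized by frames $(v_1,\dots,v_n)\in V^n$. Define the linear map
\[
L:\Lambda^nV\longrightarrow V^*,\qquad L(X)(\xi)=\Omega(\xi\wedge X),
\]
so that (\ref{ham}) reads $L(X)=d\mathcal H$. Let $r=r(V)$ be the maximal rank of $L_{|D}$. We call $X\in D$ {\bf generic} if the rank at $X$ is $r$. The space
\[
K_X=\{\xi\in V\ /\ \xi\iN\Omega\hbox{ vanishes on }T_XD\}
\]
then has codimension $r$. The generalized pseudofiber directions of \cite{HK} are intersections of spaces $K_X$.

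\begin{defi}
An $n$-form $a$ on $V$ is {\bf algebraic} if $a=\xi\iN\Omega$ for some $\xi$. It is {\bf copolar} if there is an open dense subset of $D$ on which $L(X)=L(\wt X)$ implies $a(X)=a(\wt X)$. It is {\bf weakly copolar} if $(L,a):D\to V^*\oplus\R$ has rank at most $r$ everywhere. We denote these three spaces by $P_0(V)$, $P(V)$ and $P_w(V)$.
\end{defi}

The first two notions are those of \cite{HK} and the third one is a tool. A form $a$ is weakly copolar if and only if for each generic $X$ there is a vector $\xi$ such that
\begin{equation}\label{assoc}
a+\xi\iN\Omega=0\quad\hbox{on }T_XD .
\end{equation}
We say that $\xi$ is {\bf associated} to $a$ at $X$. It can be chosen smoothly near a generic $X$, and rationally on a Zariski open set. It is enough to test weak copolarity on a non empty open subset of $D$, because it amounts to the vanishing of polynomial minors. By the constant rank theorem $P_0\subset P\subset P_w$.

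The map $L$ sends a small neighborhood of a generic $X$ submersively onto an $r$-dimensional submanifold. We say that two generic $n$-vectors $X,\wt X$ are {\bf twins} if $L(X)=L(\wt X)$ and the two submanifolds have the same germ at this point.

\begin{lemm}\label{twins}
A form is copolar if and only if it takes equal values on twins. In the definition of copolar forms one can use a single Zariski open set $\mathcal O\subset D$.
\end{lemm}
\pf Let $a$ be copolar, with open dense set $\mathcal O^a$, and let $X,\wt X$ be twins. For any small neighborhoods $U,\wt U$ of them, the sets $L(U\cap\mathcal O^a)$ and $L(\wt U\cap\mathcal O^a)$ are open and dense near $L(X)$ in the same submanifold. Hence they meet, and $a(X)=a(\wt X)$ by continuity.

Conversely, the Zariski closure of $L(D)$ is an irreducible real algebraic set of dimension $r$. Its singular points form a proper algebraic subset and the other points form an $r$-dimensional submanifold \cite[Chapters 2 and 3]{BCR}. Let $\mathcal O$ be the set of generic $X$ such that $L(X)$ is non singular. It is Zariski open and non empty, and two points of $\mathcal O$ with the same image are twins. \bbox

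\subsection{A bracket between copolar forms}

\begin{prop}\label{bracket}
For $a,b\in P_w(V)$ there is a unique $(n-1)$-form $\{a,b\}$ on $V$ such that
\begin{equation}\label{br}
\{a,b\}(Y)=b(\xi_a\wedge Y)=\Omega(\xi_a\wedge\xi_b\wedge Y)
\end{equation}
whenever $X$ is generic, $Y\in\Lambda^{n-1}E_X$, and $\xi_a,\xi_b$ are associated to $a,b$ at $X$.
\end{prop}
\pf Let $Y=v_1\wedge\cdots\wedge v_{n-1}$. Consider the linear equations on $\xi_a,\xi_b$ which say that $a+\xi_a\iN\Omega$ and $b+\xi_b\iN\Omega$ vanish on $V\wedge Y$. By (\ref{assoc}) they are solvable for $(v_1,\dots,v_{n-1})$ in a dense open set, so they have rational solutions. Any solutions satisfy
\[
b(\xi_a\wedge Y)=\Omega(\xi_a\wedge\xi_b\wedge Y)=-a(\xi_b\wedge Y).
\]
This number is thus independent of both choices and defines a rational function $f(v_1,\dots,v_{n-1})$, which is skew-symmetric.

If $X=w\wedge Y$ is generic, a vector associated to $a$ at $X$ solves the equation for all elements of $\Lambda^{n-1}E_X$ at once. Hence
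\[
f(\lambda v_1+\mu w,v_2,\dots)=\lambda f(v_1,v_2,\dots)+\mu f(w,v_2,\dots)
\]
as rational functions. So $f$ is linear in $v_1$ and its reduced denominator does not involve $v_1$. The same holds for each variable, so $f$ is an alternating multilinear form. This proves (\ref{br}) for a dense set of pairs $(X,Y)$, and for the others by continuity. Uniqueness holds because these $Y$ span $\Lambda^{n-1}V$. \bbox

When $a$ is algebraic this is the pointwise version of (\ref{ext}).

\subsection{Neutral extensions}

Let $\wh V\supset V$ carry a form $\wh\Omega$ which restricts to $\Omega$. Clearly $r(\wh V)\geq r(V)$.

\begin{defi}
The extension $\wh V$ is {\bf neutral} if $r(\wh V)=r(V)$. It is a {\bf copolar extension} if moreover $(\xi\iN\wh\Omega)_{|V}\in P(V)$ for all $\xi\in\wh V$.
\end{defi}

In a neutral extension a generic $X\in D(V)$ remains generic, and $\wh V=V+\wh K_X$. In this sense only pseudofiber directions have been added.

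\begin{lemm}\label{elem}
Let $a$ be an $n$-form on $V$, $V'=V\oplus\R\partial_t$ and $\Omega'=\Omega-dt\wedge a$. This extension is neutral if and only if $a\in P_w(V)$. In that case the restriction $P_w(V')\to P_w(V)$ is an isomorphism, with inverse
\[
b\longmapsto b'=b+dt\wedge\{a,b\}.
\]
If $a\in P(V)$, it maps $P(V')$ onto $P(V)$.
\end{lemm}
\pf On $D(V)$ we have $L'=(L,-a)$, so neutrality implies $a\in P_w(V)$.

Assume that $a\in P_w(V)$ and choose an associated vector $\xi(X)$ rationally. An element of $D(V')$ with a non zero projection $X\in D(V)$ can be written $X'=X+\partial_t\wedge Y$ with $Y\in\Lambda^{n-1}E_X$. Set
\[
\rho(X')=X+\xi(X)\wedge Y .
\]
This $n$-vector is decomposable, because $Y$ is zero or a decomposable factor of $X$. So $\rho$ is a rational retraction of $D(V')$ onto $D(V)$. By (\ref{br}), $b'=b\circ\rho$ for all $b\in P_w(V)$. For $v\in V$ we have $\{a,v\iN\Omega\}=v\iN a$, that is $(v\iN\Omega)'=v\iN\Omega'$. Also $a'=a=-\partial_t\iN\Omega'$. Hence
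\begin{equation}\label{retr}
(L',b')=(L,-a,b)\circ\rho .
\end{equation}
The right hand side has rank at most $r$. So $V'$ is neutral and $b'\in P_w(V')$.

Let $c\in P_w(V')$. Its restriction $b$ is weakly copolar by neutrality, and $c-b'=dt\wedge\gamma$ for some $\gamma\in\Lambda^{n-1}V^*$. Let $X\in D(V)$ be generic and in the domain of $\xi$, and let $Y\in\Lambda^{n-1}E_X$. By (\ref{retr}), $L'$ annihilates $(\partial_t-\xi(X))\wedge Y\in T_XD(V')$. So does the weakly copolar form $dt\wedge\gamma$, which gives $\gamma(Y)=0$. Thus $c=b'$.

If $b$ is copolar, (\ref{retr}) shows that $b'$ is a function of $L'$ on $\rho^{-1}(\mathcal O)$, so $b'$ is copolar. Lastly suppose that $a$ and $b'$ are copolar. For dimension reasons the local image of $L'$ at a generic $X\in D(V)$ is the local image of $(L,-a)$. Since $a$ takes equal values on twins, twins of $V$ are therefore twins of $V'$. By Lemma \ref{twins}, $b$ is copolar. \bbox

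\begin{prop}\label{chain}
For a neutral extension, the restriction $P_w(\wh V)\to P_w(V)$ is an isomorphism and $\{a,b\}_{|V}=\{a_{|V},b_{|V}\}$. For a copolar extension it maps $P(\wh V)$ onto $P(V)$.
\end{prop}
\pf Choose a flag $V=V_0\subset\cdots\subset V_s=\wh V$ with $V_j=V_{j-1}\oplus\R e_j$. All $r(V_j)$ are equal, so Lemma \ref{elem} applies at each step, with $a=-(e_j\iN\wh\Omega)_{|V_{j-1}}$. For a copolar extension this form has a copolar restriction to $V$, hence is copolar by induction. This proves the two isomorphisms.

If $X\in D(V)$ is generic, then $T_XD(\wh V)$ is the sum of $T_XD(V)$ and of the kernel of $\wh L$ in $T_XD(\wh V)$. Weakly copolar forms vanish on this kernel. So a vector associated to $a_{|V}$ at $X$ is also associated to $a$, and (\ref{br}) gives the statement about brackets. \bbox

\begin{theo}\label{linear}
Let $\Omega$ be non degenerate. There is a neutral extension $\wh V$ such that $\xi\mapsto(\xi\iN\wh\Omega)_{|V}$ is an isomorphism from $\wh V$ onto $P(V)$. It is unique up to a unique isomorphism fixing $V$ pointwise. The form $\wh\Omega$ is non degenerate and $P(\wh V)=P_0(\wh V)$.
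\end{theo}
\pf Let $a_1,\dots,a_s\in P(V)$ give a basis of $P(V)/P_0(V)$. Starting from $V_0=V$, set $V_j=V_{j-1}\oplus\R\partial_{t_j}$ and $\Omega_j=\Omega_{j-1}-dt_j\wedge\wh a_j$, where $\wh a_j$ is the copolar extension of $a_j$ to $V_{j-1}$. Then $\wh V=V_s$ has the required property, which implies non degeneracy. The restriction is injective on $P(\wh V)$, with values in $P(V)$, and it already maps $P_0(\wh V)$ onto $P(V)$. So $P(\wh V)=P_0(\wh V)$.

In any other solution there is a unique $e_j$ with $(e_j\iN\wh\Omega)_{|V}=-a_j$. The restriction of $e_j\iN\wh\Omega$ to the span of $V,e_1,\dots,e_{j-1}$ is weakly copolar, so by induction it is $-\wh a_j$. \bbox

\section{The ``cotangent'' point of view}

From now on $(\M,\Omega)$ is a multisymplectic manifold. We write $P_{0,m}$, $P_m$ and $r(m)$ for the objects attached to $T_m\M$. A differential $n$-form is called algebraic, copolar or weakly copolar if it is so at each point. Locally the differentials of OF's are the closed copolar forms.

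\subsection{Regular points}

Suppose that $r$ is constant near $m$ and let $X$ be a generic $n$-vector at $m$. The bundle map $L:D^n\M\to T^*\M$, where $D^n\M$ has fibers $D(T_m\M)$, has constant rank near $X$. It sends a small neighborhood of $X$ submersively, with connected fibers, onto a submanifold $C\subset T^*\M$ of dimension $\dim\M+r$. We call $C$, or its germ at $L(X)$, the {\bf sheet} of $X$. Twins are {\bf stable} if they have the same sheet. A pair of stable twins extends to a smooth local field of such pairs: one lifts a local section of $C\to\M$ in two ways.

We need two more invariants. Let $r_1(m)$ be the maximum, over $v_1,\dots,v_n\in T_m\M$, of the rank of the linear map
\begin{equation}\label{prol}
(w_{\mu\nu})\longmapsto\Big(\sum_\nu L(v_1\wedge\cdots\wedge v_{\nu-1}\wedge w_{\mu\nu}\wedge v_{\nu+1}\wedge\cdots\wedge v_n)\Big)_{1\leq\mu\leq n},
\end{equation}
defined on families $w_{\mu\nu}=w_{\nu\mu}\in T_m\M$. Let $\Pi_m\subset P_m$ be the sum of $P_{0,m}$ and of the space of values at $m$ of germs of closed copolar forms.

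\begin{defi}
A point of $\M$ is {\bf regular} if on some neighborhood of it:
\begin{enumerate}
\item[(R1)] $r$ and $r_1$ are constant;
\item[(R2)] there are finitely many smooth fields $(X_i,\wt X_i)$ of stable twins such that $P_m$ is the annihilator of the $X_i(m)-\wt X_i(m)$;
\item[(R3)] $\dim\Pi_m$ is constant.
\end{enumerate}
\end{defi}

We say that $\Omega$ has {\bf constant linear type} if it has constant coefficients in suitable smooth local frames. In such frames $L$ is a product map and all twins are stable. Hence (R1) and (R2) then hold everywhere.

\begin{prop}\label{dense}
The regular points form an open dense subset of $\M$.
\end{prop}
\pf Openness is clear. The functions $r$, $r_1$ and $\dim\Pi$ are lower semicontinuous and take finitely many values, so they are locally constant on an open dense set. It remains to find a point satisfying (R2) in any coordinate ball $U$ on which $r$ is constant.

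Let $P'_m\supset P_m$ be the annihilator of the differences of stable twins at $m$. Since these extend to nearby points, $\dim P'_m$ is upper semicontinuous. Being twins is a first order condition on $(\Omega_m,X,\wt X)$. So by Lemma \ref{twins} and the Tarski--Seidenberg theorem, $\dim P_m$ is a semialgebraic function of the coefficients of $\Omega_m$. Its level sets in $U$ are thus finite unions of locally closed sets, and have nowhere dense boundaries. After shrinking $U$, both dimensions are constant.

Write $D^nU=U\times D$. Take a countable family of compact products $A\times B$ of generic $n$-vectors containing a basis of neighborhoods of each generic $n$-vector. For two members of this family the set
\[
\{m\in A\ /\ L(\{m\}\times B)\subset L(\wt A\times\wt B)\}
\]
is closed. By Baire's theorem some $m\in U$ lies on the boundary of none of these sets. Let $X,\wt X$ be twins at $m$ and $\wt A\times\wt B$ a small neighborhood of $\wt X$. For a small enough neighborhood $A\times B$ of $X$, the point $m$ belongs to the above set, hence to its interior. So the sheet of $X$ is contained in that of $\wt X$, and they coincide since they have the same dimension. Thus $P'_m=P_m$, and $P'=P$ on $U$.

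Finally choose stable twins at $m$ whose differences form a basis of the annihilator of $P_m$, and extend them to fields. They satisfy (R2) near $m$. \bbox

\subsection{Symbols}

In this paragraph we only use that $\Omega$ is closed and that $r$ is constant. Let $(m,\eta)$ be canonical coordinates on $T^*\M$ and $\varpi=d\eta\wedge dm$. The Hamiltonian vector field of a function $R$ is $H_R=R_\eta\partial_m-R_m\partial_\eta$, so that $\varpi(\cdot,H_R)=dR$.

Fix a generic $X_0$ with sheet $C$. A weakly copolar form $\alpha$ is constant on the local fibers of $L$. So there is a smooth function $R$, defined near $C$ and unique on $C$, such that
\[
R(L(X))=-\alpha(X)\qquad\hbox{for $X$ near $X_0$.}
\]
We call $R$ a {\bf symbol} of $\alpha$. Differentiating in $X$ shows that $\pi_*H_R(L(X))$ is associated to $\alpha$ at $X$.

For a local map $u:\R^n\to\M$ such that $X_u=\partial_1u\wedge\cdots\wedge\partial_nu$ stays near $X_0$, we set $\eta_u=L(X_u):\R^n\to C$. A vector field $\zeta$ along $u$, seen as a variation of $u$, induces a variation $\wt\zeta$ of $\eta_u$, and $\pi_*\wt\zeta=\zeta$.

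\begin{lemm}\label{symb}
Let $R$ be a symbol of $\alpha$ and $\xi=\pi_*H_R\circ\eta_u$.
\begin{enumerate}
\item[(i)] If $d\alpha=0$, then $\wt\xi=H_R\circ\eta_u$.
\item[(ii)] If $\varphi$ vanishes on $C$ and $\kappa=\pi_*H_\varphi$, then $H_\varphi R=-d\alpha(\kappa\wedge X)$ at $L(X)$.
\item[(iii)] $C$ is coisotropic, and symbols of closed forms are constant along the leaves of its characteristic foliation.
\end{enumerate}
\end{lemm}
\pf Consider a family of maps $u$ with two parameters $s_1,s_2$ and velocities $\zeta_1,\zeta_2$. The pull-back of $\Omega$ by the family is
\[
\eta_u(\zeta_1)\,ds_1\wedge\omega+\eta_u(\zeta_2)\,ds_2\wedge\omega+ds_1\wedge ds_2\wedge u^*(\zeta_1\wedge\zeta_2\iN\Omega).
\]
It is closed, and $\partial_{s_1}(\eta_u(\zeta_2))-\partial_{s_2}(\eta_u(\zeta_1))=\varpi(\wt\zeta_1,\wt\zeta_2)$. Hence
\begin{equation}\label{helm}
\varpi(\wt\zeta_1,\wt\zeta_2)\,\omega=-d\,u^*(\zeta_1\wedge\zeta_2\iN\Omega).
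\end{equation}
Now vary the identity $R(\eta_u)\,\omega=-u^*\alpha$ in a direction $\zeta$:
\[
dR(\wt\zeta)\,\omega=-u^*(\zeta\iN d\alpha)-d\,u^*(\zeta\iN\alpha).
\]
By (\ref{assoc}), $u^*(\zeta\iN\alpha)=u^*(\zeta\wedge\xi\iN\Omega)$. Using (\ref{helm}) we obtain
\begin{equation}\label{key}
\varpi(\wt\zeta,H_R-\wt\xi)=-d\alpha(\zeta\wedge X_u).
\end{equation}
The vector $H_R-\wt\xi$ is vertical and $\zeta$ is arbitrary, so (i) follows.

A function $\varphi$ as in (ii) is a symbol of the zero form. So $H_\varphi=\wt\kappa$ along $\eta_u$ by (i), and $\kappa\in K_{X_u}$. The latter gives $u^*(\kappa\wedge\xi\iN\Omega)=0$, hence $\varpi(\wt\kappa,\wt\xi)=0$ by (\ref{helm}). Then (ii) is (\ref{key}) with $\zeta=\kappa$. Taking $\alpha=0$ in (ii) shows that $C$ is coisotropic, and the rest of (iii) is (ii) for closed $\alpha$. \bbox

\subsection{A Cauchy problem for closed copolar forms}

A {\bf thickening} of $\M$ at $m_0$ is a neighborhood $\wh\M$ of $(m_0,0)$ in $\M\times\R^s$ with a closed $(n+1)$-form $\wh\Omega$ such that $\wh\Omega$ restricts to $\Omega$ on each level $\M_t=\M\times\{t\}$, and each $T_{(m,t)}\wh\M$ is a copolar extension of $T_m\M$. We identify $\M$ with $\M_0$.

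\begin{prop}\label{cauchy}
Let $\wh\M$ be a thickening at a regular point $m_0$.
\begin{enumerate}
\item[(a)] The point $m_0$ has arbitrarily small neighborhoods $\Delta$ in $\wh\M$ such that a closed weakly copolar form on $\Delta$ vanishes as soon as its restriction to $\Delta\cap\M$ does.
\item[(b)] For each neighborhood $U$ of $m_0$ in $\M$ there is a neighborhood $\wh U$ of $m_0$ in $\wh\M$ such that every closed copolar form $\alpha$ on $U$ agrees on $\wh U\cap\M$ with the restriction of a closed copolar form $\wh\alpha$ on $\wh U$.
\end{enumerate}
\end{prop}
\pf All neighborhoods below are chosen independently of $\alpha$.

\step{1} {\em The characteristics.} The forms $\beta_{j,t}=-(\partial_{t_j}\iN\wh\Omega)_{|\M_t}$ are copolar by hypothesis. They are closed, because the Lie derivative of $\wh\Omega$ along $\partial_{t_j}$ restricts to zero on the levels. Let $X$ be generic in $T_{m_0}\M$, with sheet $C$, and let $R_j(\cdot,t)$ be symbols of the $\beta_{j,t}$, smooth in $t$. With coordinates $(m,\eta,t,\tau)$ on $T^*\wh\M$, the sheet of $X$ in $\wh\M$ is
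\begin{equation}\label{sheet}
\wh C=\{(m,\eta)\in C,\ \varphi_1=\cdots=\varphi_s=0\},\qquad\varphi_j=\tau_j-R_j(m,\eta,t).
\end{equation}
Indeed this is the image of the $n$-vectors near $X$ which are tangent to the levels, and it has the right dimension by neutrality.

By Lemma \ref{symb} the fields $H_{\varphi_j}$ are tangent to $\wh C$. Their projections on $T^*\M\times\R^s$ are $\partial_{t_j}-H_{R_j}$. Start from a point of $\wh C$ with a small coordinate $t$, and follow during a unit of time the field $-\sum_jt_jH_{\varphi_j}$, the coefficients $t_j$ being frozen. One arrives in $\wh C\cap\{t=0\}\simeq C$. This defines a local retraction $\chi:\wh C\to C$. We have $\chi(m,\eta,t)=\Phi_t(m,\eta)$, where $\Phi_t$ is the time one map of the Hamiltonian
\begin{equation}\label{timedep}
\sum_jt_jR_j(\,\cdot\,,(1-\sigma)t),\qquad0\leq\sigma\leq1 .
\end{equation}
The symbol of a closed weakly copolar form of $\wh\M$ is constant along these trajectories.

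\step{2} {\em Proof of (a).} In coordinates, $m$ moves along the trajectories with speed at most $c|t|$, for some constant $c>0$. So they do not leave
\[
\Delta=\{|m-m_0|+c|t|<\varepsilon\}.
\]
Let $\wh\alpha$ be as in (a). It vanishes at the points of $\Delta\cap\M$ by Proposition \ref{chain}. If $\varepsilon$ is small, Step 1 shows that at each point of $\Delta$ it vanishes on an open set of decomposable $n$-vectors. Hence $\wh\alpha=0$.

\step{3} {\em The symbol of the extension.} We turn to (b). Choose a frame $v^0$ at $m_0$ such that $X_0=v^0_1\wedge\cdots\wedge v^0_n$ is generic and (\ref{prol}) has rank $r_1$. Apply Step 1 to $X_0$, let $R$ be a symbol of $\alpha$, and set $\wh R=R\circ\chi$.

The map $\chi$ preserves each local characteristic leaf of $\wh C$. So it sends characteristic vectors to characteristic vectors on which $dt$ vanishes. By (\ref{sheet}) the latter are the $H_\varphi$, where $\varphi$ is a function on $T^*\M$ vanishing on $C$. They annihilate $R$ by Lemma \ref{symb}. Hence $\wh R$ is constant along the leaves, and it is the only such function equal to $R$ for $t=0$. The dilations of the cotangent fibers locally preserve $\wh C$ and its foliation. So $\wh R$, like $R_{|C}$, is homogeneous of degree one.

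\step{4} {\em On each level, $\wh R$ is the symbol of a closed form.} Let $\mathcal U$ be a small neighborhood of $v^0$ in the manifold of 1-jets at $0$ of maps $\R^n\to\M$. Let $\mathcal E$ be the set of 1-jets of the maps $\eta_u$, for all $u$ whose 1-jet is in $\mathcal U$. When the 1-jet of $u$ is fixed, the 1-jet of $\eta_u$ is an affine function of the second derivatives of $u$, with linear part (\ref{prol}). By (R1), $\mathcal E$ is therefore an affine bundle over $\mathcal U$. It is a closed submanifold of the set of 1-jets of maps $\R^n\to T^*\M$ lying over $\mathcal U$.

By Lemma \ref{symb} (i), the Hamiltonian field of the symbol of a closed form is, along $\eta_u$, the velocity of a family of maps of the same type $\eta_u$. So its prolongation to 1-jets is tangent to $\mathcal E$. This applies to (\ref{timedep}). Suppose that $t$ is small and that the 2-jets of $u$ stay near a fixed 2-jet above $v^0$. Then the prolonged trajectories stay over $\mathcal U$, hence in $\mathcal E$. This means that
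\[
\Phi_t\circ\eta_u=\eta_{u_t},\qquad\hbox{where }u_t=\pi\circ\Phi_t\circ\eta_u .
\]

Consider the first order Lagrangian $f_t(X)=-R(\Phi_t(L(X)))$. We have just shown that $f_t(X_u)\,\omega=u_t^*\alpha$. A compactly supported variation of $u$ induces a compactly supported variation of $u_t$, and $\alpha$ is closed. So the Euler--Lagrange expression of $f_t$ vanishes on an open set of 2-jets. Its coefficients in front of $\partial_\mu^2u$ form, up to sign, the Hessian of $f_t(v_1\wedge\cdots\wedge v_n)$ with respect to $v_\mu$. Thus $f_t$ is affine in each $v_\mu$, and linear by homogeneity. It is unchanged when a small multiple of $v_\nu$ is added to $v_\mu$, $\nu\neq\mu$. Hence $f_t(X)=\alpha_t(X)$ for an $n$-form $\alpha_t$ defined near $m_0$, and $\alpha_0=\alpha$.

The Euler--Lagrange expression is now $\zeta\mapsto d\alpha_t(\zeta\wedge X)$, so $d\alpha_t=0$. The form $\alpha_t$ is weakly copolar, since it factors through $L$ on an open set.

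\step{5} {\em The extension is smooth and closed.} Define $\wh\alpha$ at $(m,t)$ to be the weakly copolar extension of $\alpha_t$ given by Proposition \ref{chain}. Near $X_0$ the functions $\wh\alpha$ and $-\wh R\circ\wh L$ are constant on the local fibers of $\wh L$. They agree on the $n$-vectors tangent to the levels, whose images cover $\wh C$. So they are equal. Hence $\wh\alpha$ is smooth, with symbol $\wh R$.

By Step 3 and Lemma \ref{symb} (ii), for each $X$ near $X_0$ there are vectors $\xi_j=\pi_*H_{R_j}\in T_m\M$ such that
\begin{equation}\label{closed}
d\wh\alpha\big((\partial_{t_j}-\xi_j)\wedge X\big)=0 .
\end{equation}
Let $V_j$ be spanned by $T_m\M$ and $\partial_{t_1},\dots,\partial_{t_j}$. By Step 4, $d\wh\alpha$ restricts to zero on $V_0$. If it restricts to zero on $V_{j-1}$, then (\ref{closed}) gives $d\wh\alpha(\partial_{t_j}\wedge X)=0$ for $X$ in an open subset of $D(V_{j-1})$, so it restricts to zero on $V_j$. Thus $d\wh\alpha=0$.

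\step{6} {\em The extension is copolar.} Let $(X_i,\wt X_i)$ be one of the pairs in (R2). Since the $\beta_{j,t}$ are copolar, their symbols on the common sheet are the same whether computed near $X_i$ or near $\wt X_i$. By (\ref{sheet}), $X_i(m_0)$ and $\wt X_i(m_0)$ also have the same sheet in $\wh\M$. On it $\wh\alpha$ has two symbols. They agree for $t=0$ because $\alpha$ is copolar, hence for small $t$ by Step 1. So $\alpha_t(X_i)=\alpha_t(\wt X_i)$ near $(m_0,0)$, for each of the finitely many $i$. By (R2) $\alpha_t$ is copolar, and so is $\wh\alpha$ by Proposition \ref{chain}. \bbox

\section{The pataplectic hull}

\subsection{Existence and uniqueness}

\begin{defi}
Let $(\M,\Omega)$ be connected. A {\bf pataplectic hull} of $\M$ is a multisymplectic manifold $(\wh\M,\wh\Omega)$ containing $\M$ as a closed submanifold, with $\wh\Omega_{|\M}=\Omega$, such that:
\begin{enumerate}
\item[(H1)] every open subset of $\wh\M$ is pataplectic;
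\item[(H2)] the OF's of $\M$ are exactly the restrictions of the AOF's of $\wh\M$, and an AOF whose restriction is closed is itself closed; the same holds for germs at each point of $\M$;
\item[(H3)] the functions $r$ of $\wh\M$ and of $\M$ are equal to the same constant;
\item[(H4)] at each $m\in\M$, $T_m\wh\M$ is spanned by $T_m\M$ and the vector fields of germs of AOF's.
\end{enumerate}
\end{defi}

Conditions (H1) and (H2) contain the two requirements of \cite[Paragraph 4.1.4]{HK}. Condition (H3) says that only pseudofiber directions are added, and (H4) that none of them is superfluous.

\begin{theo}\label{main}
A connected multisymplectic manifold $\M$ all of whose points are regular has a pataplectic hull. Between two hulls there is a unique germ along $\M$ of symplectomorphism inducing the identity on $\M$.
\end{theo}

We first note that for any hull the map
\begin{equation}\label{tangent}
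T_m\wh\M\longrightarrow\Pi_m,\qquad\xi\longmapsto(\xi\iN\wh\Omega)_{|T_m\M}
\end{equation}
is an isomorphism. Its image is $\Pi_m$ by (H2) and (H4), and it is injective by (H3) and Proposition \ref{chain}. In particular $\dim\wh\M=\dim\Pi_m$.

\medskip
\noindent{\em Proof of Theorem \ref{main}} --- We construct the hull locally, show that it is locally unique, and glue.

\step{1} {\em A local model.} Let $\beta_1,\dots,\beta_s$ be closed copolar forms near $m_0$ which give a basis of $\Pi_{m_0}/P_{0,m_0}$. We define thickenings $(\M^j,\Omega_j)$ at $m_0$, starting from $\M^0=\M$. By Proposition \ref{cauchy}, after shrinking $\M^{j-1}$, the form $\beta_j$ extends to a closed copolar form $\wh\beta_j$ on it. Set
\[
\M^j=\M^{j-1}\times\R,\qquad\Omega_j=\Omega_{j-1}-dt_j\wedge\wh\beta_j .
\]
This form is closed, and $\M^j$ is a thickening by Lemma \ref{elem} and Proposition \ref{chain}. Let $(\wh\M,\wh\Omega)=(\M^s,\Omega_s)$.

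Consider the map (\ref{tangent}) at any point $(m,t)$, the restriction being taken to the level $\M_t$. It has values in $\Pi_m$, because the $\beta_{j,t}$ are closed and copolar. It is an isomorphism at $(m_0,0)$, because $\beta_{j,0}=\beta_j$. By (R3) we can shrink $\wh\M$ so that it is an isomorphism everywhere. In particular $\wh\Omega$ is non degenerate.

Let $\gamma$ be a closed copolar form on an open subset of $\wh\M$. Its restriction to a level is closed and copolar, hence has values in $\Pi$. So at each point $\gamma$ has the same restriction as some $\xi\iN\wh\Omega$, and $\gamma=\xi\iN\wh\Omega$ by Proposition \ref{chain}. This proves (H1). Condition (H2) for germs follows from (H1) and Proposition \ref{cauchy}, which applies at all points of $\M$ near $m_0$. Condition (H3) holds by construction. The extensions of the $\beta_j$ to $\wh\M$ have vector fields equal to $\partial_{t_j}$ along $\M$, which gives (H4).

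\step{2} {\em Local uniqueness.} Let $(\wt\M,\wt\Omega)$ be an extension of $\M$ satisfying (H3). Suppose that near $m_0$ the $\beta_j$ extend to closed forms $\wt\beta_j=-\xi_j\iN\wt\Omega$, and that the $\xi_j$ give a basis of $T_{m_0}\wt\M/T_{m_0}\M$. By (\ref{tangent}) this is true of any hull. Using the flows of the $\xi_j$, define
\[
\psi_j(m,t_1,\dots,t_j)=e^{t_j\xi_j}\circ\cdots\circ e^{t_1\xi_1}(m).
\]
These maps are immersions near $m_0$ and $\psi_s$ is a local diffeomorphism. The flow of $\xi_j$ preserves $\wt\Omega$ and $\wt\beta_j$, so
\[
\psi_j^*\wt\Omega=\psi_{j-1}^*\wt\Omega-dt_j\wedge\psi_{j-1}^*\wt\beta_j .
\]
Assume that $\psi_{j-1}^*\wt\Omega=\Omega_{j-1}$. By (H3) and Proposition \ref{chain}, the closed form $\psi_{j-1}^*\wt\beta_j$ is weakly copolar. It extends $\beta_j$, so it equals $\wh\beta_j$ near $m_0$ by Proposition \ref{cauchy} (a). By induction $\psi_s^*\wt\Omega=\wh\Omega$.

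A germ of symplectomorphism of $\wt\M$ which fixes $\M$ pointwise preserves each $\wt\beta_j$, again by (a). So it commutes with the flows of the $\xi_j$, and it is the identity.

\step{3} {\em Gluing.} Take a locally finite cover of $\M$ by open sets $U_i$ with local models $\wh U_i$. By Step 2 their germs at a common point of $\M$ are identified in a unique way. By (\ref{tangent}) their normal bundles are identified with the vector bundle $\nu=\Pi/P_0$.

Shrinking the $\wh U_i$, choose maps $g_i:\wh U_i\to\nu$ which induce the identity on $U_i$ and on the normal bundle. Choose compactly supported functions $h_i\geq0$ on $\wh U_i$ whose sum is positive along $\M$. Embed the total space of $\nu$ in a Euclidean space and let $\varrho$ be a smooth retraction of a neighborhood onto it. At each point of $\M$,
\[
g=\varrho\Big(\sum_ih_ig_i\Big/\sum_ih_i\Big)
\]
is a well defined germ inducing the identity on $\M$ and on the normal bundle. It is thus a germ of diffeomorphism. Transporting $\wh\Omega$ by $g$, we get a section over $\M$ of the sheaf of closed $(n+1)$-forms of $\nu$.

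A section of a sheaf over a closed subset of a paracompact space extends to a neighborhood \cite[II.3.3]{Godement}. We obtain a manifold containing $\M$, with a closed form $\wh\Omega$, which is isomorphic to a local model near each point of $\M$. After shrinking, it is multisymplectic and satisfies (H1), (H3), (H4), and (H2) for germs.

In the same way the local isomorphisms between two hulls glue to a map defined near $\M$. It is a local diffeomorphism which is the identity on $\M$, hence a diffeomorphism near $\M$.

\step{4} {\em Global forms.} By Proposition \ref{cauchy} (b), $\M$ is covered by open sets $W_i$ to each of which {\em all} closed copolar forms of $\M$ extend. We can assume that there are open sets $W'_i$ which still cover $\M$ and whose closures $\overline{W'_i}\subset W_i$ form a locally finite family. For $m\in\M$ choose a neighborhood $\Delta_m$ as in Proposition \ref{cauchy} (a) which lies in some $W'_i$, lies in $W_i$ whenever $m\in\overline{W'_i}$, and does not meet the other $\overline{W'_i}$. The extensions of a given form to $W_i$ and to $W_j$ then agree on $\Delta_m\cap W'_i\cap W'_j$. So every closed copolar form of $\M$ extends to $\bigcup_m\Delta_m$, and the extension is algebraic by (H1).

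Take a tubular neighborhood of $\M$ in this union. If $F$ is an OF, the relative Poincar\'e lemma shows that on this neighborhood the extension of $dF$ has a primitive restricting to $F$. Finally let $\wh\M$ be a union of smaller sets $\Delta_m$ as in (a), one for each $m\in\M$, contained in the tubular neighborhood. A closed algebraic form on $\wh\M$ with zero restriction vanishes on each of them. Restrictions of AOF's are OF's by Proposition \ref{chain}. This proves (H2). \bbox

\subsection{Consequences}

\begin{coro}\label{cases}
Let $\M$ be a connected multisymplectic manifold.
\begin{enumerate}
\item[(i)] $\M$ has an open dense subset each component of which has a hull.
\item[(ii)] If local symplectomorphisms act transitively on $\M$, then $\M$ has a hull. This is the case if $\Omega$ has constant coefficients in local coordinates near each point.
\item[(iii)] If $\Omega$ has constant linear type, then $\M$ has a hull if and only if $\dim\Pi_m$ is constant.
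\end{enumerate}
\end{coro}
\pf The set of regular points is open and dense by Proposition \ref{dense}, which gives (i). It is invariant by local symplectomorphisms, which gives (ii). In (iii), conditions (R1) and (R2) are automatic, and (R3) is necessary by (\ref{tangent}). \bbox

\begin{coro}\label{poisson}
Assume that $\M$ has a hull. For any two OF's $F$ and $G$, the formula $\{F,G\}_m=\{dF_m,dG_m\}$ defines a smooth observable form. This bracket extends (\ref{ext}) and satisfies the Jacobi identity modulo exact forms.
\end{coro}
\pf Extend $F$ and $G$ to AOF's $\wh F$ and $\wh G$. By (H3) and Proposition \ref{chain}, $\{F,G\}$ is the restriction of $\xi_{\wh F}\wedge\xi_{\wh G}\iN\wh\Omega$. This bracket of AOF's is an AOF and satisfies the Jacobi identity modulo exact forms \cite[Paragraph 4.1.4]{HK}. \bbox

\section{The case of submanifolds of $\Lambda^nT^*\N$}

\subsection{All copolar forms}

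We begin with a result of linear algebra. Let $S\subset V$ be a subspace such that $w\wedge w'\iN\Omega=0$ for all $w,w'\in S$. We denote by a bar the projection on $Q=V/S$ and we assume that $\dim Q>n$.

\begin{prop}\label{crit}
Suppose that, for all $Y$ in a non empty open set $\mathcal Y$ of decomposable $(n-1)$-vectors, $\xi\wedge Y\iN\Omega=0$ implies $\bar\xi\wedge\bar Y=0$. Then every weakly copolar form is the sum of an algebraic form and of the pull-back of an $n$-form on $Q$.
\end{prop}
\pf Let $a\in P_w(V)$. We work on a small connected open set of frames $(v_1,\dots,v_n)$ such that $X=v_1\wedge\cdots\wedge v_n$ is generic, $\bar X\neq0$, and $\Lambda^{n-1}E_X$ meets $\mathcal Y$. Choose smoothly a vector $\xi$ associated to $a$ at $X$. For $z\in V$ let $\partial_{i,z}$ be the derivative with respect to $v_i$ in the direction $z$.

Let $\lambda\in\R^n\setminus\{0\}$ and move each $v_i$ to $v_i+\varepsilon\lambda_iz$. The hyperplane $H=\{\sum c_iv_i\,/\sum c_i\lambda_i=0\}$ of $E_X$ stays in the moving plane. If $Y$ spans $\Lambda^{n-1}H$, then $a+\xi\iN\Omega$ vanishes on $V\wedge Y$ for all small $\varepsilon$. Hence $(\sum_i\lambda_i\partial_{i,z}\xi)\wedge Y\iN\Omega=0$. For $\lambda$ in a non empty open set the hypothesis gives $\sum_i\lambda_i\partial_{i,z}\bar\xi\in\bar H$. It follows that
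\[
\partial_{i,z}\bar\xi=\sum_jB_{ij}(z)\,\bar v_j,\qquad B_{ij}=-B_{ji}.
\]
Differentiating again, $\partial_{j,z}\partial_{i,z}\bar\xi\equiv B_{ij}(z)\,\bar z$ modulo $\bar E_X$. The left hand side is symmetric in $i,j$ and the right hand side is skew-symmetric. So $B_{ij}(z)=0$ if $\bar z\notin\bar E_X$, and then for all $z$ by linearity.

Thus $\bar\xi$ is constant. Subtracting an algebraic form from $a$, we can assume that $\xi\in S$. Then $a(w\wedge Y)=-\Omega(\xi\wedge w\wedge Y)=0$ for $w\in S$ and $Y\in\Lambda^{n-1}E_X$. These $Y$ span $\Lambda^{n-1}V$, so $w\iN a=0$. \bbox

\noindent{\bf Remark} --- Take $S=0$. We find that $P_w=P_0$ as soon as, for one decomposable $Y$, the 2-form $Y\iN\Omega$ has rank $\dim V-n+1$. This applies to the powers of a symplectic form, to the $G_2$ and $Spin(7)$ forms, and to a generic $\Omega$ when $\dim V-n$ is odd. Multisymplectic manifolds with such tangent spaces are pataplectic.

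\medskip
Now let $\dim\N=n+k$ with $k\geq1$, and let $\theta$ be the tautological $n$-form on $\Lambda^nT^*\N$. Let $\M\subset\Lambda^nT^*\N$ be a submanifold on which $\pi$ is a submersion, and $\Omega=d\theta_{|\M}$. At $m\in\M$ set $Q=T_{\pi(m)}\N$. The vertical tangent space of $\M$ is a subspace $S\subset\Lambda^nQ^*$, and $w\iN\Omega=\pi^*w$ for $w\in S$. We identify forms on $Q$ with their pull-backs.

We say that $S$ is {\bf separating} if there is a decomposable $(n-1)$-vector $\bar Y\neq0$ of $Q$ such that
\[
w(\bar\xi\wedge\bar Y)=0\quad\forall w\in S\qquad\Longrightarrow\qquad\bar\xi\wedge\bar Y=0 .
\]
This is a maximal rank condition, so it then holds for a Zariski open set of $\bar Y$. We denote by $\wh S$ the space of $b\in\Lambda^nQ^*$ such that, on an open dense subset of $D(Q)$, $b(\bar X)$ depends only on the linear form $\bar X_{|S}:w\mapsto w(\bar X)$.

\begin{theo}\label{lepage}
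If $S$ is separating, then $\Omega_m$ is non degenerate and
\[
P_m=P_{0,m}+\wh S,\qquad P_{0,m}\cap\Lambda^nQ^*=S .
\]
In particular all copolar forms at $m$ are algebraic if and only if $\wh S=S$. Moreover $r(m)$ is the sum of $n+k$ and of the maximal rank of $\bar X\mapsto\bar X_{|S}$ on $D(Q)$.
\end{theo}
\pf If $\xi\iN\Omega\in\Lambda^nQ^*$, then $\bar\xi\iN w=0$ for all $w\in S$. So $\bar\xi\wedge\bar Y=0$ for an open set of $\bar Y$, and $\xi\in S$. This gives non degeneracy and the second equality.

The hypothesis of Proposition \ref{crit} holds, as one sees by evaluating $\xi\wedge Y\iN\Omega$ on $S$. So it remains to decide which $b\in\Lambda^nQ^*$ are copolar. The restriction of $L(X)$ to $S$ is $\bar X_{|S}$, so the elements of $\wh S$ are.

Conversely, take a frame $(v_i)$ such that $\bar X\neq0$ and each product $\bar Y_i$ of $n-1$ of the $\bar v_j$ has the separating property. The lifts of $\bar X$ are the $(v_1+w_1)\wedge\cdots\wedge(v_n+w_n)$ with $w_i\in S$, and $L$ is an affine function of $(w_i)$. A vector $\xi$ annihilates the image of its linear part if and only if $\bar\xi\wedge\bar Y_i=0$ for all $i$, that is if $\xi\in S$. Hence $L$ maps the lifts of $\bar X$ {\em onto} the affine space of covectors which restrict to $\bar X_{|S}$ on $S$. This gives the value of $r(m)$.

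For $\bar X$ in an open dense set, the Zariski open set $\mathcal O$ of Lemma \ref{twins} contains a lift of $\bar X$, hence an open dense set of lifts. If two such $\bar X$ have the same restriction to $S$, they therefore have lifts in $\mathcal O$ with the same image by $L$. So a copolar $b$ belongs to $\wh S$. \bbox

\exa{1}{The Lepage--Dedecker and de Donder--Weyl manifolds}
If $\M$ is open in $\Lambda^nT^*\N$, then $S=\wh S=\Lambda^nQ^*$ and we recover Theorem 5.1 of \cite{HK}. For the de Donder--Weyl manifold, $S$ is spanned by $\omega$ and the $dy^i\wedge\omega_\mu$. It is separating, with $\bar Y=\partial_2\wedge\cdots\wedge\partial_n$. Since $\bar X_{|S}$ determines $\bar X$ where $\omega(\bar X)\neq0$, we have $\wh S=\Lambda^nQ^*$. Both manifolds have $r=n+k+nk+1$. In Step 2 of the proof of Theorem \ref{main} we can take for $\beta_j$ the coordinate $n$-forms containing at least two factors $dy^i$. So the hull of the de Donder--Weyl manifold is a neighborhood of it in $\Lambda^nT^*\N$. Infinitesimal symplectomorphisms of $\Lambda^nT^*\N$ are given by data on $\N$ \cite[Section 5.2]{HK} and thus extend along the fibers. In this way we also recover Theorem 5.2 of \cite{HK}.

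\exa{2}{A pataplectic hypersurface}
Let $\M=\{p_{12}=p_{34}\}\subset\Lambda^2T^*\R^4$. Here $S$ is the annihilator of $B=\partial_1\wedge\partial_2-\partial_3\wedge\partial_4$. It is separating because $B$ is not decomposable. The reflection along $B$, for the quadratic form $\bar X\wedge\bar X$, preserves $D(Q)$ and $\bar X_{|S}$. So it fixes each element of $\wh S$, and $\wh S=S$. Thus $\M$ is pataplectic. Contrary to what the introduction of \cite{HK} suggests, restricting to a submanifold does not always produce non algebraic OF's.

\exa{3}{Scalar electrodynamics}
Consider the manifold $\M_1$ of \cite[Example 8]{HK}, with
\[
\Omega=de\wedge\omega+dp^\mu_c\wedge d\phi^c\wedge\omega_\mu+dB\wedge dA,\qquad A=a_\mu dx^\mu,\quad B=-\tfrac12p^{\mu\nu}\omega_{\mu\nu}.
\]
Among the components of $L(X)$ are, up to sign, the values on $X$ of $\omega$, $d\phi^1\wedge\omega_\mu$ and $dB\wedge dx^\mu$. Where $\omega(X)\neq0$ they determine $(d\phi^1\wedge dB)(X)$. So $\phi^1dB$ is an OF. The manifold is a subbundle of $\Lambda^nT^*\N$, where $\N$ has coordinates $(x,\phi,a)$. Algebraic forms of $\Lambda^nT^*\N$ restrict to elements of $P_{0,m}+\Lambda^nQ^*$, and these contain no factor $d\phi^1\wedge dp^{\mu\nu}$. So the statement of Theorem 5.2 of \cite{HK} does not carry over to this theory. But $\Omega$ has constant coefficients, and $\M_1$ has a hull by Corollary \ref{cases}.

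\subsection{A manifold without a hull}

On any multisymplectic manifold let $\mathfrak g$ be the space of differentials of OF's, that is of OF's modulo closed forms. The external bracket (\ref{ext}) gives
\begin{equation}\label{extd}
[dF,\alpha]=\mathcal L_{\xi_F}\alpha\qquad\hbox{for each AOF $F$ and each }\alpha\in\mathfrak g,
\end{equation}
where $\mathcal L$ is the Lie derivative. If there is a hull, Corollary \ref{poisson} extends (\ref{extd}) to a Lie bracket on $\mathfrak g$.

\begin{theo}\label{counter}
Let $q^0,\dots,q^4$ be the coordinates on $\R^5$ and
\[
\M=\{p_{24}=p_{34}=0,\ p_{14}=(q^0)^2p_{23}\}\subset\Lambda^2T^*\R^5 .
\]
Then $\M$ is multisymplectic, and no Lie bracket on $\mathfrak g$ satisfies (\ref{extd}). In particular $\M$ has no hull.
\end{theo}
\pf We write $dq^{ij}=dq^i\wedge dq^j$ and $X^{ij}=dq^{ij}(\bar X)$.

\step{1} {\em The copolar forms.} The space $S$ is spanned by the four forms $dq^{0j}$ and by $dq^{12}$, $dq^{13}$ and $dq^{23}+(q^0)^2dq^{14}$. It is separating, with $\bar Y=\partial_0$, so $\M$ is multisymplectic. Where $X^{01}\neq0$, the Pl\"ucker relations
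\[
X^{01}X^{ij}=X^{0i}X^{1j}-X^{0j}X^{1i}
\]
give $X^{23}$ from $\bar X_{|S}$. If $q^0\neq0$ we then get $X^{14}$, and next $X^{24}$ and $X^{34}$. So $\wh S=\Lambda^2Q^*$ in that case. If $q^0=0$, the linear substitution $dq^4\mapsto dq^4+dq^0$ fixes each element of $S$, hence each element of $\wh S$. Its fixed space in $\Lambda^2Q^*$ is $S$, so $\wh S=S$.

A vector $\zeta$ tangent to $\Lambda^2T^*\R^5$ at a point of $\M$ is the sum of a vector tangent to $\M$ and of a vertical one. So by Theorem \ref{lepage} all copolar forms are of the type $(\zeta\iN d\theta)_{|\M}$. If $q^0\neq0$, each form of this type is copolar. If $q^0=0$, it is copolar if and only if $\zeta$ is tangent to $\M$, that is
\begin{equation}\label{tang}
dp_{14}(\zeta)=dp_{24}(\zeta)=dp_{34}(\zeta)=0 .
\end{equation}

\step{2} {\em Three closed forms.} For a vector field $\xi$ on $\R^5$ let $\alpha_\xi=d(\xi\iN\theta)_{|\M}$. It corresponds to $\zeta=-\xi^\sharp$, where $\xi^\sharp$ is the lift of $\xi$ which preserves $\theta$. The $p$-components of this $\zeta$ are the coefficients of $d(\xi\iN p)$, where $p$ is seen as a form with constant coefficients. Take
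\[
\xi_1=\partial_0,\qquad\xi_2=q^0q^4\partial_2,\qquad\xi_3=[\xi_1,\xi_2]=q^4\partial_2 .
\]
At $q^0=0$, the form $d(\xi\iN p)$ equals respectively
\[
0,\qquad q^4dq^0\wedge(\partial_2\iN p),\qquad dq^4\wedge(\partial_2\iN p).
\]
The first two satisfy (\ref{tang}), so $\alpha_{\xi_1},\alpha_{\xi_2}\in\mathfrak g$. The third one has the coefficient $p_{12}$ in front of $dq^{14}$, and this cannot be cancelled by a function of $q$. Hence $\alpha_{\xi_3}+\pi^*b\notin\mathfrak g$ for every 2-form $b$ on $\R^5$.

\step{3} {\em The Jacobi identity.} Suppose that a Lie bracket satisfying (\ref{extd}) exists and let $\gamma=[\alpha_{\xi_1},\alpha_{\xi_2}]\in\mathfrak g$. For a function $f$ on $\R^5$, the exact form $\sigma_f=dq^0\wedge df$ is a section of $S$. It is algebraic, and its vector field $Z_f$ generates the translations $p\mapsto p-t\sigma_f$. Since $dq^0(\xi_i)$ is constant, we have
\[
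\mathcal L_{Z_f}\alpha_{\xi_i}=-d(\xi_i\iN\sigma_f)=-\sigma_{\xi_if},\qquad i=1,2,3.
\]
So $[\alpha_{\xi_i},\sigma_f]=\sigma_{\xi_if}$ for $i=1,2$, and the Jacobi identity gives $[\gamma,\sigma_f]=\sigma_{\xi_3f}$. Thus the closed form $\delta=\gamma-\alpha_{\xi_3}$ satisfies $d(Z_f\iN\delta)=0$ for all $f$.

By Step 1 we can write $\delta=(\zeta\iN d\theta)_{|\M}$ at each point. Then $Z_f\iN\delta=\bar\zeta\iN\sigma_f$, where $\bar\zeta=\pi_*\zeta=\sum_j\zeta^j\partial_j$. Taking $f=q^j$ shows that the functions $\zeta^j$ are smooth. At a point lying over a critical point of $f$, the equation $d(\bar\zeta\iN\sigma_f)=0$ reads
\[
\sum_{j,l}\zeta^j\,\frac{\partial^2f}{\partial q^j\partial q^l}\,dq^l\wedge dq^0=0 .
\]
The Hessian of $f$ is arbitrary, so $\bar\zeta=0$. Hence $\delta$ is horizontal. Being closed, it is the pull-back of a 2-form $b$ on $\R^5$. Then $\gamma=\alpha_{\xi_3}+\pi^*b$, which contradicts Step 2. \bbox

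This obstruction does not depend on (H3) or (H4). It rules out every embedding of the kind proposed in \cite[Paragraph 4.1.4]{HK}, of whatever dimension, for which the induced bracket extends the external one. We make no claim about embeddings without this compatibility. When the linear type of $\Omega$ varies, we also leave open which of the non regular points admit a local hull.

\end{document}
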